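\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\C{{\mathbf{C}}}
\newcommand\rank{\operatorname{rank}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dist{\operatorname{dist}}
\newcommand\row{{\mathbf{r}}}
\newcommand\col{{\mathbf{c}}}
\newcommand\Bx{{\mathbf{x}}}
\newcommand\By{{\mathbf{y}}}
\newcommand\T{{\mathrm{T}}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{claim}[subsection]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{A short proof of the elliptic law}
\author{Claude}
\date{Autonomous unpublished manuscript}

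\begin{abstract}
We give a short, self-contained proof of the almost sure elliptic law of Nguyen and O'Rourke, for real or complex entries with two moments and with a low rank perturbation. We bound the least singular value by testing many nearby shifts at once. This replaces inverse Littlewood--Offord theory by linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

For an $n\times n$ matrix $M$ with eigenvalues $\lambda_1,\dots,\lambda_n$, write
$$\mu_M:=\frac1n\sum_{j=1}^n\delta_{\lambda_j}$$
for its empirical spectral measure. For many random matrices, the limit of this measure depends only on the first two moments of the entries. Hermitian matrices lead to the semi-circular law of Wigner \cite{W}. Matrices with i.i.d.\ entries lead to the circular law, which Tao and Vu \cite{TV} proved under a second moment assumption, after work of Girko \cite{G1}, Bai \cite{B} and others (see \cite{BC}). The following model, which goes back to Girko \cite{G2}, includes both. We keep the terminology of \cite{NO}.

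\begin{definition}[Condition {\bf C0}]
Let $\xi_1,\xi_2$ be complex random variables, possibly dependent, of mean zero and variance one. The matrices $X_n=(x_{ij})_{1\le i,j\le n}$, cut from one infinite array, satisfy \emph{condition {\bf C0} with atom variables $(\xi_1,\xi_2)$} if
\begin{enumerate}[(i)]
\item the pairs $(x_{ij},x_{ji})$, $i<j$, are independent copies of $(\xi_1,\xi_2)$;
\item the $x_{ii}$ are i.i.d., centered, of finite variance, and independent of these pairs.
\end{enumerate}
\end{definition}

For $-1<\rho<1$ put
$$\kappa(z):=\frac{(\Re z)^2}{(1+\rho)^2}+\frac{(\Im z)^2}{(1-\rho)^2},\qquad \mathcal E_\rho:=\{z\in\C:\kappa(z)<1\}.$$
For complex $\rho=\omega^2|\rho|$, with $|\omega|=1$ and $|\rho|<1$, put $\mathcal E_\rho:=\omega\mathcal E_{|\rho|}$. The \emph{elliptic law} $\mu_\rho$ is the uniform probability measure on $\mathcal E_\rho$.

Naumov \cite{N} proved convergence in probability to this law for real entries with four moments. Nguyen and O'Rourke \cite{NO} proved almost sure convergence with two moments. Our purpose is to give a simpler proof of their theorem, in the following form.

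\begin{theorem}[Elliptic law]\label{thm:main}
Let $X_n$ satisfy condition {\bf C0}, set $\rho:=\E[\xi_1\xi_2]$, and suppose that $|\rho|<1$ and
\begin{equation}\label{eq:nondeg}
|\E[\xi_1\overline{\xi_2}]|<1.
\end{equation}
Let $F_n$ be deterministic, with $\rank(F_n)=o(n)$ and Hilbert--Schmidt norm $\|F_n\|_2=O(n)$, and set
$$A_n:=\frac1{\sqrt n}(X_n+F_n).$$
Then, almost surely, $\mu_{A_n}$ converges weakly to $\mu_\rho$.
\end{theorem}

\begin{remark}
This contains both main theorems of \cite{NO}. For real entries \cite[Theorem 1.5]{NO} we have $\E[\xi_1\overline{\xi_2}]=\rho$. For complex entries, \cite[Theorem 1.8]{NO} assumes among other things that $\rho$ is real and that, for some $0\le\mu\le1$,
$$\E[\Re\xi_1\Re\xi_2]=\mu\rho,\qquad \E[\Im\xi_1\Im\xi_2]=-(1-\mu)\rho,\qquad \E[\Re\xi_i\Im\xi_j]=0.$$
Then $\E[\xi_1\overline{\xi_2}]=(2\mu-1)\rho$. So \eqref{eq:nondeg} holds in both cases. Theorem \ref{thm:main} also gives the extension to general complex atom variables conjectured in \cite{NO}, except when $\xi_2$ is a constant multiple of $\xi_1$.
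\end{remark}

The main difficulty is to bound the least singular value of $A_n-z$ from below, with a failure probability that is summable in $n$, when the entries may be discrete. In \cite{NO} this is done through inverse Littlewood--Offord theorems for linear and bilinear forms, followed by a count of vectors close to generalized arithmetic progressions.

The later proofs known to us do not reach the full statement. G\"otze, Naumov and Tikhomirov \cite{GNT} treat real entries and obtain a failure probability $n^{-B}$ for some $B>0$, rather than for a prescribed $B$. Carpenter and O'Rourke \cite{CO} prove convergence in probability under the hypotheses of Theorem \ref{thm:main}, and also allow sparsity. Han and Song \cite{HS} prove almost sure convergence for a large class of variance profiles by comparing the determinant with its second moment. They assume bounded densities and $\E|\xi_1\xi_2|^2<\infty$. For i.i.d.\ entries, Sah, Sahasrabudhe and Sawhney \cite{SSS} gave a much simplified proof of the sparse circular law, again in probability.

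We use the fact that a bound is needed only for almost every $z$.

\begin{theorem}[Least singular value at almost every shift]\label{thm:lsv}
Let $X_n$ satisfy condition {\bf C0} and \eqref{eq:nondeg}, and let $F_n$ be deterministic with $\|F_n\|_2=O(n)$. Then for almost every $z\in\C$, almost surely,
$$\sigma_n(A_n-z)\ge\exp(-\log^7n)\quad\text{for all large }n.$$
\end{theorem}

This conclusion is weaker than the polynomial bound at every shift in \cite[Theorem 1.9]{NO}, which we neither use nor reprove. It is enough for the elliptic law.

The idea is as follows. The entries of $(A_n-z)^{-1}$ are rational functions of $z$. If one of them is huge at a typical point, it is huge at all nearby points, and each of these points imposes an equation on one row and column of $A_n$. The equations are independent, for much the same reason that eigenvectors with distinct eigenvalues are independent. The probability that one linear equation holds depends on the arithmetic of its coefficients. The probability that $\ell$ independent ones hold is at most $e^{-c\ell}$ whatever the coefficients, and we may take $\ell\approx\log^2n$.

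We do not know of an earlier use of this argument. The other ingredients are variants of known ones, and are credited where they appear.

\subsection{Overview and Outline}
Section \ref{sec:lsv} reduces Theorem \ref{thm:lsv} to two steps. Section \ref{sec:linear} contains the one small ball estimate that we need, and Sections \ref{sec:step1} and \ref{sec:step2} carry out the two steps. In Section \ref{sec:main} we deduce Theorem \ref{thm:main}. The limit is computed directly, with no truncation of the matrix and no Gaussian comparison. Apart from textbook linear algebra, measure theory and probability, the only result we quote is McDiarmid's inequality.

\subsection{Notation}
We write $A$ for $A_n$, and $M-z$ for $M-zI$. The singular values of a matrix $M$ are $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$, and $\|M\|=\sigma_1(M)$. For a vector $v$, the Euclidean and maximum norms are $\|v\|$ and $\|v\|_\infty$, and $v_J$ is its restriction to an index set $J$. Submatrices keep the row and column labels of the original matrix.

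Throughout, $n$ is large in terms of the fixed data, including $z$ when $z$ is fixed. The constants $c_0,c_1>0$ depend only on the law of $(\xi_1,\xi_2)$. In Sections \ref{sec:lsv}--\ref{sec:step2} we assume the hypotheses of Theorem \ref{thm:lsv}.

\section{The least singular value problem}\label{sec:lsv}

Given $z\in\C$, set
$$\ell:=\lceil\log^2n\rceil,\qquad k:=\ell^2,\qquad K:=\exp(\log^6n),\qquad z_j:=z+jn^{-5}\quad(1\le j\le k).$$
Every quantity of size $n^{O(k)}$ is at most $K$ for large $n$.

\begin{definition}
A matrix $B$ of order $n-1$ is \emph{regular} if the following holds for every set $J$ of $k$ indices. Whenever $v_1,\dots,v_k$ are vectors such that each $(B-z_j)v_j$ is supported in $J$, we have
\begin{equation}\label{eq:regular}
\max_j\|v_j\|\le K\,\|(v_1+\dots+v_k)_{J^c}\|.
\end{equation}
\end{definition}

The $v_j$ may be rescaled separately. So \eqref{eq:regular} says that the nonzero $v_j$ are quantitatively independent, even after the coordinates in $J$ are deleted.

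Fix an index $i$. Let $B$ be $A$ with row $i$ and column $i$ removed, and let $\row=(A_{ij})_{j\ne i}$ and $\col=(A_{ji})_{j\ne i}$. When the inverses exist, put
$$G_j:=(B-z_j)^{-1},\qquad f_j:=A_{ii}-z_j-\row^\T G_j\col.$$
By the Schur complement formula,
\begin{equation}\label{eq:schur}
\big((A-z_j)^{-1}\big)_{ii}=\frac1{f_j},\qquad \big((A-z_j)^{-1}\big)_{ai}=-\frac{(G_j\col)_a}{f_j}\quad(a\ne i).
\end{equation}
The two steps show that $f_1,\dots,f_k$ are very unlikely to be small together.

\begin{theorem}[Step 1]\label{thm:step1}
Fix $z$ and $i$. The probability that $\|A\|\le n^2$ and that $B$ or $B^\T$ is not regular is at most $n^{-10}$.
\end{theorem}

\begin{theorem}[Step 2]\label{thm:step2}
Fix $z$ and $a\ne i$, and condition on $B$ and $A_{ii}$. Suppose that $B$ and $B^\T$ are regular and that all the $G_j$ exist. Let $N_j$ be the norm of row $a$ of $G_j$. Then
$$\P_{\row,\col}\big(|f_j|\le K^{-3}N_j\text{ for all }1\le j\le k\big)\le n^{-10}.$$
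\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:lsv}]
First fix the matrices and let $z$ vary. As polynomials in $w$, the determinant of $A_n-w$ and those of its cofactors that are not identically zero have at most $n^3$ roots in total. Call $z$ \emph{$n$-generic} if it is at distance at least $n^{-3}$ from all these roots. The other points form a set of area at most $\pi n^{-3}$. By the Borel--Cantelli lemma for Lebesgue measure, almost every $z$ is $n$-generic for all large $n$.

Let $z$ be $n$-generic. Then $A-z_j$ and $B-z_j$ are invertible for all $i$ and $j$, since $\det(B-w)$ is one of the cofactors. Moreover, every entry $\phi(w)$ of $(A-w)^{-1}$ satisfies
\begin{equation}\label{eq:stable}
|\phi(z)|\le2|\phi(z_j)|\qquad(1\le j\le k).
\end{equation}
Indeed, unless $\phi\equiv0$, the ratio $\phi(z)/\phi(z_j)$ is a product of at most $2n$ factors, one for each root, and each factor is $1+O(kn^{-2})$.

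Now fix $z$ and let the matrices vary. As $\E\|A\|_2^2=O(n)$, we have $\P(\|A\|>n^2)=O(n^{-3})$. Apply Steps 1 and 2, a union bound over $i$ and $a$, and the Borel--Cantelli lemma. Almost surely, for all large $n$, we find that $\|A\|\le n^2$ and that for every pair $a\ne i$ either some $B-z_j$ is singular or some $j$ has $|f_j|>K^{-3}N_j$.

By Fubini's theorem, for almost every $z$, almost surely, this conclusion holds and $z$ is $n$-generic for all large $n$. Given $a\ne i$, take $j$ with $|f_j|>K^{-3}N_j$. We have
$$|(G_j\col)_a|\le n^2N_j,\qquad 1\le N_j\|B-z_j\|\le2n^2N_j.$$
So both entries in \eqref{eq:schur} have modulus at most $2n^2K^3$. By \eqref{eq:stable}, every entry of $(A-z)^{-1}$ has modulus at most $4n^2K^3$. Hence $\|(A-z)^{-1}\|\le4n^3K^3\le\exp(\log^7n)$.
\end{proof}

\section{Anti-concentration of linear forms}\label{sec:linear}

Assumption \eqref{eq:nondeg} is used only to obtain a $\delta>0$ such that
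\begin{equation}\label{eq:atom}
\P\big(|\alpha\xi_1+\beta\xi_2-\gamma|\ge\delta(|\alpha|+|\beta|)\big)\ge\delta\qquad\text{for all }\alpha,\beta,\gamma\in\C.
\end{equation}
To see this, note that $1,\xi_1,\xi_2$ are linearly independent in $L^2$. So the support of $(\xi_1,\xi_2)$ contains three points that do not lie on a complex line. The maximum of $|\alpha x+\beta y-\gamma|$ over these points is a norm in $(\alpha,\beta,\gamma)$, and hence is at least $2\delta_0(|\alpha|+|\beta|)$ for some $\delta_0>0$. Thus $|\alpha x+\beta y-\gamma|\ge\delta_0(|\alpha|+|\beta|)$ on the ball of radius $\delta_0$ about one of the points. Each of the three balls has positive probability, and \eqref{eq:atom} follows.

The next lemma is a quantitative form of Odlyzko's observation \cite{O} that a random sign vector lies in a given subspace of codimension $d$ with probability at most $2^{-d}$.

\begin{lemma}[Small ball estimate]\label{lem:ball}
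Let $(x_j,y_j)$, $1\le j\le m\le n$, be pairs of the form $(A_{pq},A_{qp})$ with $p\ne q$, coming from distinct sets $\{p,q\}$. Let $W,W'$ be deterministic matrices of the same size, with $m$ columns and at least $d$ rows, where $1\le d\le m$. Then for every deterministic vector $b$,
$$\P\Big(\|W\Bx+W'\By-b\|<c_0\frac dn\,\sigma_d(W)\Big)\le e^{-c_0d}.$$
\end{lemma}

\begin{proof}
We may assume that $s:=\sigma_d(W)>0$. Let $w_j,w_j'$ be the columns of $W,W'$, and put $h:=\lceil d/4\rceil$ and $\tau:=s\sqrt{d/(2n)}$.

We choose indices $j_1,\dots,j_h$ in turn. Let $E_t$ be the span of the $w_j$ and $w_j'$ with $j\in\{j_1,\dots,j_{t-1}\}$. For $t\le h$ its dimension is less than $d/2$. Projecting the columns of $W$ onto $E_t^\perp$ changes $W$ by a matrix of rank less than $d/2$, and so leaves at least $d/2$ singular values of size at least $s$. Therefore
$$\sum_j\dist(w_j,E_t)^2\ge ds^2/2,$$
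and we can choose $j_t$ with $\dist(w_{j_t},E_t)\ge\tau$. Let $e_t$ be the normalized projection of $w_{j_t}$ onto $E_t^\perp$. The indices $j_t$ are distinct and the vectors $e_t$ are orthonormal.

The variable $Z_t:=\langle W\Bx+W'\By-b,e_t\rangle$ does not involve the pairs $j_1,\dots,j_{t-1}$, and the coefficient of $x_{j_t}$ in it has modulus at least $\tau$. Reveal the unchosen pairs first, and then the pairs $j_h,\dots,j_1$ in this order. By \eqref{eq:atom}, each event $|Z_t|\ge\delta\tau/\sqrt n$ has probability at least $\delta$ given the past. So the number $N$ of these events that occur satisfies
$$\E2^{-N}\le(1-\delta/2)^h\le e^{-\delta h/2}.$$
By Markov's inequality, $N\ge\delta h/2$ outside an event of probability at most $(2/e)^{\delta h/2}$. In that case
$$\|W\Bx+W'\By-b\|^2\ge\sum_t|Z_t|^2\ge\frac{\delta h}2\cdot\frac{\delta^2\tau^2}n\ge\frac{\delta^3s^2d^2}{16n^2}.\qedhere$$
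\end{proof}

As a first consequence we bound the intermediate singular values. The argument is that of Tao and Vu \cite{TV}, with one column deleted to restore independence as in \cite{N,NO}. Lemma \ref{lem:ball} takes the place of Talagrand's inequality.

\begin{lemma}[Intermediate singular values]\label{lem:inter}
Let $D$ be the principal submatrix of $A$ on a fixed set of $m$ indices. For all $\lambda\in\C$ and $1\le d<m$,
$$\P\big(\sigma_{m-d}(D-\lambda)<c_1(d/n)^{3/2}\big)\le ne^{-c_1d}.$$
\end{lemma}

\begin{proof}
Let $h:=\lceil d/2\rceil$, and let $M$ consist of the first $m-h$ rows of $D-\lambda$. Let $d_p$ be the distance from row $p$ of $M$ to the span of the other rows.

Deleting column $p$ can only decrease this distance. After the deletion, row $p$ is independent of the other rows, whose span has codimension at least $h$ in $\C^{m-1}$. Apply Lemma \ref{lem:ball} with $W'=0$ and with $W$ the projection onto the orthogonal complement of that span. Outside an event of probability at most $ne^{-c_0h}$, we get $d_p\ge c_0h/n$ for every $p$.

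In that case $MM^*$ is invertible, and the diagonal entries of its inverse are the $d_p^{-2}$. Since $d-h+1\ge h$,
$$h\,\sigma_{m-d}(M)^{-2}\le\sum_{j=1}^{m-h}\sigma_j(M)^{-2}=\sum_pd_p^{-2}\le\frac{n^3}{c_0^2h^2}.$$
Thus $\sigma_{m-d}(D-\lambda)\ge\sigma_{m-d}(M)\ge c_0(h/n)^{3/2}$.
\end{proof}

\section{Random matrix: the regularity step}\label{sec:step1}

Here we prove Theorem \ref{thm:step1}. The matrix $A^\T$ satisfies the same hypotheses as $A$, so it is enough to treat $B$, with failure probability $n^{-11}$.

For a set $J$ of $k$ indices of $B$, let $U$ be the set of the remaining $m:=n-1-k$ indices. Let $D$ and $C$ be the $U\times U$ and $U\times J$ blocks of $B$. The columns of $C$ are independent of each other and of $D$. Define
$$P(t):=\prod_{l=1}^k(t-z_l),\qquad p_j(t):=\prod_{l\ne j}\frac{t-z_l}{z_j-z_l},\qquad p_{jl}(t):=\frac{p_j(t)-p_j(z_l)}{t-z_l}.$$
These polynomials have degree at most $k$ and coefficients bounded by $n^{O(k)}$. If $\|A\|\le n^2$, their values at $D$ therefore have norm at most $n^{O(k)}$. For $w=(w_1,\dots,w_k)\in(\C^J)^k$ put
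$$\Phi(w):=\sum_{j=1}^kp_j(D)Cw_j.$$
Up to a change of basis, $\Phi$ is the block Krylov matrix $(C,DC,\dots,D^{k-1}C)$. Least singular values of random Krylov matrices are studied in \cite{PV,Nie}. Ours has only $k^2$ columns, so a crude net suffices.

\begin{claim}\label{claim:krylov}
Outside an event of probability at most $n^{-11}$, if $\|A\|\le n^2$ then $\|\Phi(w)\|\ge n^{-5k}\|w\|_\infty$ for all $J$ and $w$.
\end{claim}

\begin{proof}
Fix $J$ and $w$ with $\|w\|_\infty=1$, say $|w_l(b)|=1$ with $b\in J$. Let $q:=\sum_jw_j(b)p_j$, so that $|q(z_l)|=1$. If $\Bx$ is column $b$ of $C$, then $\Phi(w)-q(D)\Bx$ depends only on $D$ and the other columns of $C$. Write
$$q(D)=q(z_l)\prod_\lambda\frac{D-\lambda}{z_l-\lambda},$$
where $\lambda$ runs over the roots of $q$ with multiplicity. These are deterministic, and there are fewer than $k$ of them.

Let $d:=\lceil\sqrt n\rceil$. By Lemma \ref{lem:inter}, outside an event of probability at most $kne^{-c_1d}$, we have $\sigma_{m-d}(D-\lambda)\ge n^{-1}$ for every root. Fix such a $D$ with $\|D\|\le n^2$. Then every factor in the product has $\sigma_{m-d}\ge n^{-4}$. This is clear if $|z_l-\lambda|\le n^3$. Otherwise the factor equals $I+(D-z_l)/(z_l-\lambda)$, which is within $2/n$ of $I$.

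For matrices of order $m$, the min-max principle gives
$$\sigma_{m-d-d'}(MM')\ge\sigma_{m-d}(M)\,\sigma_{m-d'}(M').$$
Hence $\sigma_{m-kd}(q(D))\ge n^{-4k}$, where $m-kd\ge n/2$. Applying Lemma \ref{lem:ball} to $\Bx$, we conclude that
$$\P\big(\|A\|\le n^2\text{ and }\|\Phi(w)\|<2n^{-5k}\big)\le kne^{-c_1\sqrt n}+e^{-c_0n/2}.$$

When $\|A\|\le n^2$, the linear map $\Phi$ has norm at most $n^{O(k)}$. So it is enough to have $\|\Phi(w)\|\ge2n^{-5k}$ on a fixed net of mesh $n^{-O(k)}$ in $\{\|w\|_\infty=1\}$. There is such a net with $n^{O(k^3)}=\exp(O(\log^{13}n))$ points, and there are at most $n^k$ sets $J$. The union bound proves the claim.
\end{proof}

Assume that $\|A\|\le n^2$ and that the bound in the claim holds. We check \eqref{eq:regular}. Let each $(B-z_j)v_j$ be supported in $J$, and write $x_j:=(v_j)_J$, $y_j:=(v_j)_U$ and $y:=\sum_jy_j$. The support condition reads
$$(D-z_j)y_j=-Cx_j.$$
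Since $P(t)=P'(z_j)\,p_j(t)\,(t-z_j)$, it follows that
$$P(D)y=-\Phi\big(P'(z_1)x_1,\dots,P'(z_k)x_k\big).$$
As $|P'(z_j)|\ge n^{-5k}$, the claim gives $\|x_j\|\le n^{O(k)}\|y\|$ for all $j$. Next, $p_j(z_l)$ is $1$ for $l=j$ and $0$ otherwise, so
$$p_j(D)y=\sum_l\big(p_j(z_l)+p_{jl}(D)(D-z_l)\big)y_l=y_j-\sum_lp_{jl}(D)Cx_l.$$
Thus also $\|y_j\|\le n^{O(k)}\|y\|$. Hence $\|v_j\|\le K\|y\|$, and Theorem \ref{thm:step1} is proved.

\section{Anti-concentration of bilinear forms}\label{sec:step2}

Here we prove Theorem \ref{thm:step2}. The $f_j$ are quadratic in the independent pairs $(r_b,c_b)$ of entries of $\row$ and $\col$. We make them linear by resampling $k$ of these pairs, which is the decoupling device of Costello, Tao and Vu \cite{CTV}. We use Lemma \ref{lem:ball} twice, in the following form: if $W$ has $\ell$ rows then, since $c_0\sqrt\ell\ge1$,
\begin{equation}\label{eq:sup}
\P\big(\|W\Bx+W'\By-b\|_\infty<\sigma_\ell(W)/n\big)\le e^{-c_0\ell}.
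\end{equation}

\subsection{Choosing the pairs}
Let $u_j^\T$ be row $a$ of $G_j/N_j$, and let $W$ be the matrix with rows $u_1^\T,\dots,u_k^\T$. Each $u_j$ is a unit vector, and $(B^\T-z_j)u_j$ is supported in $\{a\}$. Regularity of $B^\T$, with any $k$ indices that include $a$, gives $\|W^\T q\|\ge\|q\|_\infty/K$ for all $q\in\C^k$. So $\sigma_k(W)\ge1/(K\sqrt k)$.

Choose a set $J$ of $k$ columns for which the square submatrix $W_J$ has the largest determinant in absolute value. By Cramer's rule, $W=W_JM$ where the entries of $M$ have modulus at most $1$. Thus $\|M\|\le\sqrt{kn}$ and
\begin{equation}\label{eq:WJ}
\sigma_k(W_J)\ge\frac{\sigma_k(W)}{\sqrt{kn}}\ge\frac1{Kn}.
\end{equation}
The set $J$ does not depend on $\row$ or $\col$. Let $U$ be its complement among the indices of $B$.

\subsection{Decoupling}
Form $(\row',\col')$ from $(\row,\col)$ by replacing the pairs indexed by $J$ with independent copies, and define $f_j'$ accordingly. Let $p$ be the probability in Theorem \ref{thm:step2}. Given the pairs indexed by $U$, the vectors $(f_j)$ and $(f_j')$ are i.i.d. So by the Cauchy--Schwarz inequality,
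\begin{equation}\label{eq:decouple}
p^2\le\P\big(|f_j'-f_j|\le2K^{-3}N_j\text{ for all }j\big).
\end{equation}
Put $v_j:=G_j(\col-\col')/N_j$ and $v_j':=G_j^\T(\row-\row')/N_j$. The terms with both indices in $U$ cancel, and we are left with
\begin{equation}\label{eq:linear}
\frac{f_j'-f_j}{N_j}=(v_j)_U^\T\,\row_U+(v_j')_U^\T\,\col_U+b_j.
\end{equation}
Here $v_j$, $v_j'$ and the scalars $b_j$ depend only on the old and new pairs indexed by $J$.

\subsection{Closing the argument}
Looking at coordinate $a$ of $v_j$, we see that
$$\|v_j\|\ge\big|(W_J\col_J-W_J\col_J')_j\big|.$$
Split the $k=\ell^2$ rows of $W_J$ into $\ell$ blocks of $\ell$ rows. By \eqref{eq:WJ}, each block has $\sigma_\ell\ge1/(Kn)$. Apply \eqref{eq:sup} to each block, with $\col_J'$ fixed. Outside an event of probability at most $\ell e^{-c_0\ell}$, we obtain a set $S$ of $\ell$ indices, one from each block, such that
$$\|v_j\|\ge\frac1{Kn^2}\qquad(j\in S).$$

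Fix old and new pairs indexed by $J$ for which this holds, and let $V$ be the matrix with rows $(v_j)_U^\T$, $j\in S$. Each $(B-z_j)v_j$ is supported in $J$. So regularity of $B$ gives $\|V^\T q\|\ge\|q\|_\infty/(K^2n^2)$ for all $q\in\C^S$, whence $\sigma_\ell(V)\ge1/(K^2n^3)$.

Now apply \eqref{eq:sup} to the forms \eqref{eq:linear} with $j\in S$, using the pairs indexed by $U$. Outside an event of probability at most $e^{-c_0\ell}$, some $j\in S$ has
$$\frac{|f_j'-f_j|}{N_j}\ge\frac1{K^2n^4}>2K^{-3}.$$
By \eqref{eq:decouple}, $p^2\le(\ell+1)e^{-c_0\ell}\le n^{-20}$. This proves Theorem \ref{thm:step2}, and with it Theorem \ref{thm:lsv}.

\section{Proof of the elliptic law, Theorem \ref{thm:main}}\label{sec:main}

Multiplying $X_n$ and $F_n$ by a scalar $\omega$ of modulus one preserves the hypotheses and replaces $\rho$ by $\omega^2\rho$. So we may assume that $\rho$ is real.

We use Girko's Hermitization \cite{G1,BC}. For $\eta\ge0$ let
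$$Y:=z-A,\qquad L_n(z,\eta):=\frac1{2n}\log\det(YY^*+\eta^2).$$
Then $L_n(z,0)=\int\log|z-\lambda|\,d\mu_A(\lambda)$, so that $\Delta L_n(\cdot,0)=2\pi\mu_A$ in the sense of distributions. For $\eta>0$ the function $L_n(\cdot,\eta)$ is smooth, and we set
$$g_n(z,\eta):=2\partial_zL_n(z,\eta)=\frac1n\tr Y^*(YY^*+\eta^2)^{-1}.$$
Note that $|g_n|\le1/\eta$. We show that a small $\eta$ changes $L_n$ little, and then compute $g_n$ inside the ellipse. Nothing needs to be computed outside it.

\subsection{Removing the regularization}

\begin{lemma}\label{lem:reg}
For almost every $z$, almost surely, for every $\eta>0$,
$$\limsup_{n\to\infty}\big(L_n(z,\eta)-L_n(z,0)\big)=O(\eta^{2/3}).$$
The implied constant depends only on the law of $(\xi_1,\xi_2)$.
\end{lemma}

\begin{proof}
The difference equals
$$\frac1{2n}\sum_{d=0}^{n-1}\log\Big(1+\frac{\eta^2}{\sigma_{n-d}(Y)^2}\Big).$$
By Theorem \ref{thm:lsv}, the terms with $d<\ell$ contribute $O(\ell\log^7n/n)=o(1)$. By Lemma \ref{lem:inter} and the Borel--Cantelli lemma, for all large $n$ we have $\sigma_{n-d}(Y)\ge c_1(d/n)^{3/2}$ for every $\ell\le d<n$. So the other terms contribute at most
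$$\frac12\int_0^\infty\log\Big(1+\frac{\eta^2}{c_1^2u^3}\Big)du=O(\eta^{2/3}).\qedhere$$
\end{proof}

\subsection{The limit inside the ellipse}
Define
$$g_\rho(z):=\frac{\Re z}{1+\rho}-\sqrt{-1}\,\frac{\Im z}{1-\rho},\qquad\text{so that}\quad\partial_{\bar z}g_\rho=\frac1{1-\rho^2}.$$
The next proof is the standard computation with the $2\times2$ block resolvent; see \cite{FZ,BC}, and \cite{AK} for elliptic matrices.

\begin{lemma}\label{lem:limit}
For every $z\in\mathcal E_\rho$ and $\eta>0$, almost surely,
$$\limsup_{n\to\infty}|g_n(z,\eta)-g_\rho(z)|=O_\rho\Big(\frac\eta{\sqrt{1-\kappa(z)}}\Big).$$
\end{lemma}

\begin{proof}
Let
$$H:=\begin{pmatrix}0&Y\\-Y^*&0\end{pmatrix},\qquad R:=(\eta+H)^{-1}=(\eta-H)(\eta^2-H^2)^{-1}.$$
As $H$ is skew-Hermitian, $\|R\|\le1/\eta$. Group the coordinates $j$ and $n+j$, and view $H$ and $R$ as $n\times n$ arrays of $2\times2$ blocks $H_{jl}$ and $R_{jl}$. Then
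$$Q_n:=\frac1n\sum_jR_{jj}=\begin{pmatrix}s_n&-\overline{g_n}\\g_n&s_n\end{pmatrix},\qquad s_n:=\frac\eta n\tr(YY^*+\eta^2)^{-1}>0.$$

{\bf Concentration.} A skew-Hermitian change of rank $r$ in $H$ changes $R$ by a matrix of rank at most $r$ and norm at most $2/\eta$. It therefore changes $Q_n$ by $O(r/(n\eta))$. In particular, we may assume that $F_n=0$.

McDiarmid's inequality \cite{McD} concerns a real function $f$ of $n$ independent variables that changes by at most $b$ when one variable is changed. It states that $\P(|f-\E f|\ge\varepsilon)\le2\exp(-2\varepsilon^2/(nb^2))$. Take the $i$-th variable to consist of $x_{ii}$ and the pairs $(x_{ij},x_{ji})$ with $j<i$. Changing it alters $H$ by rank at most $4$. Hence $Q_n-\E Q_n\to0$ almost surely and in $L^1$.

It therefore suffices to consider a subsequence along which the bounded sequence $\E Q_n$ tends to a limit $Q=\left(\begin{smallmatrix}s&-\bar g\\g&s\end{smallmatrix}\right)$, with $s\ge0$, and to bound $|g-g_\rho(z)|$.

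{\bf The equation for $Q$.} Let $R^{(i)}$ be defined like $R$, with block row and column $i$ of $H$ removed. By the Schur complement formula,
\begin{equation}\label{eq:block}
R_{ii}^{-1}=\eta+H_{ii}-\sum_{j,l\ne i}H_{ij}R^{(i)}_{jl}H_{li}.
\end{equation}
Each of the four entries of the sum has the form $\pm\frac1n\sum_{j,l}a_jT_{jl}b_l$. Here $a_j$ and $b_j$ are among $x_{ij}$, $x_{ji}$ and their conjugates, and $T$ is a submatrix of $R^{(i)}$. So $T$ is independent of the pairs $(a_j,b_j)$, and $\|T\|\le1/\eta$.

Condition on $T$. The pairs $(a_j,b_j)$ are independent and centered, so
$$\E\Big|\frac1n\sum_{j\ne l}a_jT_{jl}b_l\Big|^2\le\frac{2\|T\|_2^2}{n^2}\le\frac2{n\eta^2}.$$
The products $\zeta_j:=a_jb_j$ are independent and integrable, and their laws belong to a fixed finite set. Splitting them at height $n^{1/4}$ gives
$$\E\Big|\frac1n\sum_jT_{jj}(\zeta_j-\E\zeta_j)\Big|\le\frac1\eta\Big(n^{-1/4}+2\max_j\E|\zeta_j|\mathbf 1_{\{|\zeta_j|>n^{1/4}\}}\Big)=o(1).$$
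For $j\ne i$ and a fixed $2\times2$ matrix $M$, multiplying out gives
$$\E[H_{ij}MH_{ji}]=\frac1n\begin{pmatrix}-M_{22}&\rho M_{21}\\\rho M_{12}&-M_{11}\end{pmatrix}.$$
Finally, replacing block row and column $i$ of $H$ by zero is a change of rank at most $4$, so $\frac1n\sum_{j\ne i}R^{(i)}_{jj}=Q_n+O(1/(n\eta))$.

Insert these facts in \eqref{eq:block}, and use $\E|x_{ii}|/\sqrt n\to0$. We find that, in $L^1$ and uniformly in $i$,
$$R_{ii}^{-1}\longrightarrow\begin{pmatrix}t&w\\-\bar w&t\end{pmatrix},\qquad t:=\eta+s,\quad w:=z-\rho g.$$
Both sides have inverses of norm at most $1/\eta$, so the inverses converge in the same sense. Averaging over $i$ yields
\begin{equation}\label{eq:fixed}
s=\theta t,\qquad g=\theta\bar w,\qquad\text{where }\theta:=\frac1{t^2+|w|^2}.
\end{equation}

{\bf Solving the equation.} The first equation in \eqref{eq:fixed} says that $1-\theta=\eta/t$, so $0<\theta<1$. The second says that $z=w+\rho\theta\bar w$. Hence
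$$g=\frac{\theta\Re z}{1+\rho\theta}-\sqrt{-1}\,\frac{\theta\Im z}{1-\rho\theta},\qquad
\theta|w|^2=\frac{\theta(\Re z)^2}{(1+\rho\theta)^2}+\frac{\theta(\Im z)^2}{(1-\rho\theta)^2}\le\kappa(z).$$
The inequality holds because $\theta/(1\pm\rho\theta)^2$ increases on $[0,1]$. It follows that $t^2\ge\theta t^2=1-\theta|w|^2\ge1-\kappa(z)$, and so
$$1-\theta\le\frac\eta{\sqrt{1-\kappa(z)}}.$$
The formula for $g$ has derivative $O_\rho(1)$ in $\theta\in[0,1]$, and it equals $g_\rho(z)$ at $\theta=1$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By the strong law of large numbers and Fubini's theorem, the following hold on an event of probability one:
\begin{itemize}
\item $\sup_n\|A_n\|_2^2/n<\infty$;
\item the conclusions of Lemmas \ref{lem:reg} and \ref{lem:limit} hold for almost every $z\in\mathcal E_\rho$ and all $\eta\in\{1,\frac12,\frac13,\dots\}$.
\end{itemize}
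Fix an outcome in this event and such an $\eta$. By concavity of the logarithm,
$$0\le L_n(z,\eta)-L_n(z,0)\le\frac12\log\Big(\frac{\|z-A\|_2^2}n+\eta^2\Big)+\int\log^+\frac1{|z-\lambda|}\,d\mu_A(\lambda).$$
The first term on the right is bounded on $\mathcal E_\rho$, uniformly in $n$. The second is an average of translates of one function in $L^2(\C)$. So the differences $L_n(\cdot,\eta)-L_n(\cdot,0)$ are bounded in $L^2(\mathcal E_\rho)$, and hence uniformly integrable.

Let $\varphi$ be smooth with compact support in $\mathcal E_\rho$. Since $\Delta=4\partial_z\partial_{\bar z}$, integration by parts gives
\begin{align*}
\int\varphi\,d\mu_A&=-\frac1\pi\int\partial_{\bar z}\varphi\cdot g_n(z,\eta)\,d^2z-\frac1{2\pi}\int\Delta\varphi\cdot\big(L_n(z,\eta)-L_n(z,0)\big)\,d^2z,\\
\int\varphi\,d\mu_\rho&=\frac1{\pi(1-\rho^2)}\int\varphi\,d^2z=-\frac1\pi\int\partial_{\bar z}\varphi\cdot g_\rho(z)\,d^2z.
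\end{align*}
Subtract, and apply Lemmas \ref{lem:reg} and \ref{lem:limit} with the reverse Fatou lemma. The latter applies by uniform integrability and the bound $|g_n|\le1/\eta$. As $\kappa$ stays away from $1$ on the support of $\varphi$, we obtain
$$\limsup_{n\to\infty}\Big|\int\varphi\,d\mu_{A_n}-\int\varphi\,d\mu_\rho\Big|=O_\varphi(\eta+\eta^{2/3}).$$
Letting $\eta\to0$ shows that $\mu_{A_n}\to\mu_\rho$ vaguely on the open set $\mathcal E_\rho$. All these measures have total mass one, and $\mu_\rho(\mathcal E_\rho)=1$. So the convergence is weak on $\C$. \qed

\end{document}
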